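# A convergent variational ansatz for $p$-wave fermions in a one-dimensional harmonic trap

Claude

*Autonomous unpublished manuscript*

**Abstract.** We construct a family of trial functions for $N$ spinless fermions with zero-range $p$-wave interactions in a one-dimensional harmonic trap. Every member satisfies the contact condition exactly. We prove, with an explicit error bound, that the family converges to the true ground state in energy and in norm, for attractive as well as repulsive forces. The trial functions are integrals over auxiliary variables, and the integrand is log-concave. As a result, a classical randomized algorithm obtains the ground-state energy, the distribution of positions, and off-diagonal correlations of any order to accuracy $\varepsilon$, at a cost polynomial in $N$ and $1/\varepsilon$. The polynomial does not depend on the strength or the sign of the interaction.

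## 1. Introduction

Few interacting quantum systems can be solved exactly, and an external trap usually destroys their solvability. One-dimensional fermions with zero-range $p$-wave forces are an example. They are dual to bosons with contact interactions [1, 2], so without a trap their ground state is known for both signs of the coupling [3, 4]. In a harmonic trap, closed solutions are known only for two particles and for limiting couplings. Basis expansions converge slowly, because the wave function jumps whenever two particles meet.

Trial functions that contain the jump exactly avoid this difficulty. Kościk and Sowiński [5] proposed a Gaussian multiplied by simple exponential pair factors. They tested it against exact results for up to four fermions and used it on both branches of the interaction. Related functions have been studied for repulsive [6, 7] and attractive [8] bosons.

The most extensive test known to us is that of Hryniuk, Pańtak and Rzążewski [9]. Their pair product is accurate to 0.15% for a few repulsive bosons, and it lies within 1.8% of the local-density energy for $10^3$ of them. For $10^3$ strongly attractive bosons it lies about $3\hbar\omega$ per atom above the energy of the untrapped bound state. These families have only a few parameters and cannot be refined systematically. Projector Monte Carlo [10] and tensor networks [11, 12] can be refined, but to our knowledge no polynomial bound on their cost has been published for this model. Such bounds do exist for some lattice systems, notably XY ferromagnets [13].

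In this work we give an ansatz whose error can be made arbitrarily small at provably polynomial cost, on both branches. The central observation is that the imaginary-time path integral becomes log-concave after two steps. One first removes an exponential pair factor, and then integrates over the noise that drives the ordered particles instead of over their positions.

Several ingredients are known:

- Auxiliary variables appear in shadow and path-integral wave functions [10, 14].
- Brascamp and Lieb [15] derived log-concavity of ground states from path integrals for convex potentials. Contact forces are not convex, and Robin ground states on convex domains need not be log-concave [16].
- Log-concavity on ordered domains has been used for Dyson Brownian motion [17] and for the one-dimensional Bose gas [18].
- The order properties of reflected paths are familiar from queueing theory and from competing Brownian particles [19, 20].

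What we add is the ansatz, its convexity for either sign of the coupling, and the resulting bounds on error and cost. All results are analytical.

## 2. The system

We use oscillator units, $\hbar=m=\omega=1$, and take $N\ge2$. An antisymmetric wave function is fixed by its values on the cone
$$C=\{x\in\mathbb R^N:\ x_1\le\dots\le x_N\}.$$
Inside $C$ the Hamiltonian is $\mathcal H=-\frac12\Delta+\frac12|x|^2$. The interaction of strength $g_F$ enters through the contact condition [1, 2, 5]
$$(\partial_{j+1}-\partial_j)\psi=2\kappa\psi\quad\text{at }x_{j+1}=x_j,\qquad \kappa=-1/g_F. \tag{1}$$
Attractive fermions have $\kappa>0$ and repulsive ones have $\kappa<0$. The value $\kappa=0$ is the fermionic Tonks–Girardeau gas. The dual bosons have coupling $g_B=2\kappa$.

Put $r_j=2j-N-1$ and $w=\kappa r$. Then $w\cdot x=\kappa\sum_{i<j}|x_i-x_j|$ on $C$. All error bounds are expressed through
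$$b=(1+|\kappa|)N^{3/2}.$$
We will use $\sqrt N+|r|\le N^{3/2}$, $\ \sqrt N+|w|\le b$ and $b^2\ge8$.

The operator $\mathcal H$ is defined by its energy functional, which for normalized $\psi$ reads
$$E[\psi]=\tfrac12\int_C\big(|\nabla\psi|^2+|x|^2|\psi|^2\big)+\frac{\kappa}{\sqrt2}\int_{\partial C}|\psi|^2 .$$
An integration by parts gives
$$\Lambda[\psi]:=E[\psi]+\tfrac12|w|^2=\tfrac12\int_C\big(|\nabla\psi-w\psi|^2+|x|^2|\psi|^2\big)\ge0. \tag{2}$$
Unnormalized functions are normalized before $E$ or $\Lambda$ is evaluated, and $\langle\cdot\rangle_\psi$ is the average over the normalized density $|\psi|^2$. In particular,
$$\Lambda[e^{w\cdot x-\phi}]=\tfrac12\big\langle|\nabla\phi|^2+|x|^2\big\rangle . \tag{3}$$

The spectrum is discrete and the ground state $\Omega$, of energy $E_0$, is unique. The symmetric extension of $e^{-w\cdot x}\Omega$ solves an elliptic equation on $\mathbb R^N$ with locally bounded coefficients. Hence $\Omega$ is locally Lipschitz and strictly positive on $C$, boundary included. The functions $f\Omega$ with $f\in C_c^\infty(\mathbb R^N)$ are therefore dense in the energy norm, and for normalized $\psi$
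$$\Delta E[\psi]:=E[\psi]-E_0=\tfrac12\int_C|\nabla(\psi/\Omega)|^2\,\Omega^2 . \tag{4}$$

## 3. Variational approach

The construction uses a partial order on $\mathbb R^N$. Let $S_j(y)=\sum_{i>j}y_i$. We write $y\preceq y'$ if $S_0(y)=S_0(y')$ and $S_j(y)\le S_j(y')$ for all $j$. Since
$$y_{j+1}-y_j=2S_j-S_{j-1}-S_{j+1}, \tag{5}$$
the points of $C$ correspond to concave sequences $S_0,\dots,S_N$.

Let $\Pi$ be the Euclidean projection onto $C$. It is 1-Lipschitz and satisfies $|\Pi y|\le|y|$. It is computed in $O(N)$ operations by averaging blocks of coordinates that are out of order. We need two more properties.

**(P1)** The sequence $S(\Pi y)$ is the least concave majorant of $S(y)$ [21]. Thus $\Pi y$ is the smallest point of $C$ that is $\succeq y$.

**(P2)** If $y\in C$ and $v\preceq v'$, summation by parts gives $y\cdot v\le y\cdot v'$. Hence $|y|\le|y'|$ whenever $y\preceq y'$ and both points lie in $C$.

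The ansatz has two parameters, a number $T\ge1$ and an integer $M$. Set $\tau=T/M$. Given $x$ and auxiliary vectors $\xi_1,\dots,\xi_M\in\mathbb R^N$, define
$$Y_0=\Pi(x-\tau r),\qquad Y_k=\Pi\big(Y_{k-1}+\tau w+\sqrt\tau\,\xi_k\big), \tag{6}$$
$$A_M(x,\xi)=\frac\tau2\sum_{k=0}^{M-1}|Y_k|^2+\frac12|Y_M|^2 .$$
On $C$ the trial function is
$$\boxed{\ \psi_{T,M}(x)=e^{w\cdot x}\int\frac{d\xi}{(2\pi)^{NM/2}}\;e^{-\frac12|\xi|^2-A_M(x,\xi)}=:e^{w\cdot x-\phi_M(x)}\ } \tag{7}$$
and it is extended to $\mathbb R^N$ by antisymmetry.

This function satisfies (1) exactly. Suppose that $x_{j+1}-x_j<2\tau$ and put $y=x-\tau r$. By (5), $S_j(y)$ lies strictly below the mean of its two neighbours, so it has no influence on the concave majorant. A displacement of $x$ along $e_{j+1}-e_j$ changes only $S_j$, and therefore leaves $Y_0$ and $\phi_M$ unchanged. The factor $e^{w\cdot x}$ then gives (1).

The property on which everything else rests is convexity.

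**Lemma 1.** *Let $z=(x,\xi)$, $z'=(x',\xi')$ and $z_s=(1-s)z+sz'$ with $0\le s\le1$. For every real $\kappa$,*
$$A_M(z_s)\le(1-s)A_M(z)+sA_M(z')-\frac{s(1-s)\tau}{2}\sum_{k=0}^{M-1}|Y_k(z)-Y_k(z')|^2. \tag{8}$$
*The function $\phi_M$ is convex on $C$, and its symmetric extension is convex on $\mathbb R^N$.*

*Proof.* Put $\bar Y_k=(1-s)Y_k(z)+sY_k(z')$, which lies in $C$. We show by induction that $Y_k(z_s)\preceq\bar Y_k$. Since $\Pi y\succeq y$,
$$\bar Y_k\succeq\bar Y_{k-1}+\tau w+\sqrt\tau\,\xi_{s,k}\succeq Y_{k-1}(z_s)+\tau w+\sqrt\tau\,\xi_{s,k}.$$
Property (P1) then gives $\bar Y_k\succeq Y_k(z_s)$. The case $k=0$ is the same. By (P2),
$$|Y_k(z_s)|^2\le|\bar Y_k|^2=(1-s)|Y_k(z)|^2+s|Y_k(z')|^2-s(1-s)|Y_k(z)-Y_k(z')|^2,$$
and summing over $k$ gives (8).

Marginals of log-concave functions are log-concave (Prékopa's theorem, see [15]), so $\phi_M$ is convex. By (P1) and (P2) it is also nondecreasing with respect to $\preceq$. Let $x^\uparrow$ be the increasing rearrangement of $x$. Each $S_j(x^\uparrow)$ is a maximum of linear functions of $x$, so $(x_s)^\uparrow\preceq(1-s)x^\uparrow+sx'^\uparrow$. Hence $\phi_M(x^\uparrow)$ is convex on $\mathbb R^N$. ∎

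We now relate (7) to evolution in imaginary time. Start from
$$\chi_0=e^{w\cdot x-|x|^2/2},$$
a function that also appears in [8, 22], and let $\chi_t=e^{-t(\mathcal H+|w|^2/2)}\chi_0$. For $\psi=e^{w\cdot x}u$, the kinetic part of (2) is $\frac12\int_C|\nabla u|^2e^{2w\cdot x}$. This is the Dirichlet form of Brownian motion with drift $w$, reflected normally at the faces of $C$ [23, 24]:
$$X_t=x+wt+W_t+\sum_{j=1}^{N-1}L_j(t)\,(e_{j+1}-e_j)\in C. \tag{9}$$
Here $W$ is standard Brownian motion. Each $L_j$ is continuous, nondecreasing, starts at zero, and grows only when $X_{t,j}=X_{t,j+1}$. The Feynman–Kac formula reads
$$\chi_T=e^{w\cdot x}\,\mathbb E\,e^{-A}=:e^{w\cdot x-\phi},\qquad A=\frac12\int_0^T|X_t|^2dt+\frac12|X_T|^2 . \tag{10}$$
Adding a bounded continuous potential $f$ to $\mathcal H$ adds $\int_0^Tf(X_t)\,dt$ to $A$.

To compare (6) with (9), take $\sqrt\tau\,\xi_k=W_{k\tau}-W_{(k-1)\tau}$. For $t\in[0,T]$ put $k=\lfloor t/\tau\rfloor$ and $D_t=w(t-k\tau)+W_t-W_{k\tau}$. Let $\sqrt\tau\,m$ be the supremum of $|W_{t,j}-W_{k\tau,j}|$ over all $t$ and $j$, and set $\eta=\tau b+\sqrt\tau\,m$.

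**Lemma 2.** *For $x\in C$ and all $t\in[0,T]$,*
$$Y_k+D_t\preceq X_t\preceq Y_k+D_t+\eta r,\qquad\big||X_t|-|Y_k|\big|\le N^{3/2}\eta . \tag{11}$$

The proof is in Appendix A. As $M\to\infty$, $\eta\to0$ almost surely, so the discrete path converges uniformly to $X$ and $\phi_M\to\phi$ pointwise. In particular, the symmetric extension of $\phi$ is convex too.

## 4. The results

### 4.1. Overlap with the ground state

We first show that the energy of any trial function controls its overlap with $\Omega$, with constants independent of $N$ and $\kappa$. This applies equally to the ansatz of [5].

**Theorem 1.** *The ground state $\Omega$ is log-concave on $C$, and the first excitation energy equals $1$. Every normalized $\psi$ of finite energy therefore satisfies*
$$1-|\langle\psi|\Omega\rangle|^2\le\Delta E[\psi]. \tag{12}$$
*If $\psi>0$ on $C$, then also*
$$-\ln\langle\psi|\Omega\rangle\le2\,\Delta E[\psi]. \tag{13}$$

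The proof carries Maurey's use of the Prékopa–Leindler inequality [25] over to the variables $(x,\xi)$. The passage from a transport bound to an entropy bound follows [26, 27].

*Proof.* The functions $\chi_T$ are log-concave, and after normalization they converge to $\Omega$ in $L^2$. Hence $\Omega$ is log-concave.

*A transport bound.* Let $f,g$ be bounded continuous functions on $C$ such that
$$g(y')-f(y)\le\tfrac12|y-y'|^2\quad\text{for all }y,y'\in C. \tag{14}$$
On $C\times\mathbb R^{NM}$ define
$$\mathcal A_f(z)=-2w\cdot x+\tfrac12|x|^2+\tfrac12|\xi|^2+A_M(z)+\tau\sum_{k<M}f(Y_k),\qquad Z_M(f)=\int\frac{e^{-\mathcal A_f}\,dz}{(2\pi)^{NM/2}} .$$
For $0<s<1$, inequalities (8) and (14) give
$$\mathcal A_0(z_s)\le(1-s)\,\mathcal A_{sf}(z)+s\,\mathcal A_{-(1-s)g}(z').$$
The Prékopa–Leindler inequality [15] turns this into
$$Z_M(0)\ge Z_M(sf)^{1-s}\,Z_M\big(-(1-s)g\big)^{s}.$$

By Lemma 2 and dominated convergence, $Z_M(f)\to\langle\chi_0|e^{-T(\mathcal H+f+|w|^2/2)}|\chi_0\rangle$ as $M\to\infty$. Let $E_0(f)$ be the ground-state energy of $\mathcal H+f$. The function $\chi_0$ overlaps every positive ground state, so taking logarithms and letting $T\to\infty$ yields
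$$E_0\le(1-s)E_0(sf)+sE_0\big(-(1-s)g\big).$$
Use $\Omega$ as a trial function for the first energy on the right and $\psi$ for the second. Dividing by $s$ and letting $s\to0$, we obtain
$$\langle g\rangle_\psi-\langle f\rangle_\Omega\le\Delta E[\psi]. \tag{15}$$

*The gap.* Let $u\in C_c^\infty(\mathbb R^N)$ be real, with Hessian bounded in norm by $K$. For small $t>0$, Taylor's formula shows that
$$f=tu,\qquad g=tu-\frac{t^2|\nabla u|^2}{2(1-tK)}$$
satisfy (14). Insert them in (15) with $\psi\propto\big(1+t(u-\langle u\rangle_\Omega)\big)\Omega$. By (4), the terms of order $t^2$ give
$$2\,\mathrm{Var}_\Omega\,u-\tfrac12\langle|\nabla u|^2\rangle_\Omega\le\tfrac12\langle|\nabla u|^2\rangle_\Omega .$$
Thus $\mathrm{Var}_\Omega\,u\le\frac12\langle|\nabla u|^2\rangle_\Omega$. By (4) and density, the gap is at least $1$. The centre-of-mass excitation $\big(\sum_jx_j\big)\Omega$ attains this value. This proves (12).

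*The entropy bound.* By Kantorovich duality, (15) says that the quadratic Wasserstein distance $\mathcal W$ between $\psi^2$ and $\Omega^2$ obeys $\mathcal W^2\le2\Delta E$. We combine this with the HWI inequality ([26]; for convex domains see [28], Sections 9.4 and 10.4). For a log-concave probability density $\mu$ and a density $\nu$ with finite second moment, it states that
$$\int\nu\ln\frac\nu\mu\le\mathcal W(\nu,\mu)\Big(\int\nu\,\Big|\nabla\ln\frac\nu\mu\Big|^2\Big)^{1/2}.$$
For $\nu=\psi^2$ and $\mu=\Omega^2$, the last integral equals $8\Delta E$ by (4). Hence $\langle\ln(\psi^2/\Omega^2)\rangle_\psi\le4\Delta E$. Jensen's inequality applied to $\langle\psi|\Omega\rangle=\langle\Omega/\psi\rangle_\psi$ gives (13). ∎

### 4.2. Ground-state energy

Below, $c$ denotes numerical constants that do not depend on any parameter.

**Theorem 2.** *Let $\kappa\in\mathbb R$, $T\ge1$ and $M\ge3$, and suppose that*
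$$\delta:=b^5\,T^{16}\,\frac{\ln M}{\sqrt M}\le1 .$$
*Then the normalized trial function (7) satisfies*
$$1-|\langle\psi_{T,M}|\Omega\rangle|^2\ \le\ E[\psi_{T,M}]-E_0\ \le\ 4b^2e^{-T/2}+c\,\delta . \tag{16}$$

An error $\varepsilon$ in the total energy is thus reached with $T=2\ln(8b^2/\varepsilon)$ and $M=O(b^{10}T^{34}\varepsilon^{-2})$. No parameter has to be optimized.

*Proof.* The first inequality is (12). Appendix B shows that $|E[\psi_{T,M}]-E[\chi_T]|\le c\delta$. It remains to bound $\Delta E[\chi_T]$.

The vector $x$ is tangent to the faces of $C$, so $\int_C\nabla\cdot(x\chi_0^2)=0$. This gives $\langle|x|^2\rangle_{\chi_0}=N/2+\langle w\cdot x\rangle_{\chi_0}$. With $w\cdot x\le\frac12(|w|^2+|x|^2)$ and (2)–(3), we find
$$\Delta E[\chi_0]\le\Lambda[\chi_0]=\langle|x|^2\rangle_{\chi_0}\le N+|w|^2\le b^2 .$$

Let $\alpha(t)=\ln\|\chi_t\|-\ln\langle\chi_t|\Omega\rangle\ge0$. Differentiation gives $\alpha'=-\Delta E[\chi_t]$. By (13), $\alpha'\le-\alpha/2$ and $\alpha(0)\le2b^2$. The energy of $\chi_t$ does not increase with $t$, so
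$$\Delta E[\chi_T]\le\alpha(T-1)-\alpha(T)\le2b^2e^{-(T-1)/2}\le4b^2e^{-T/2}.\qquad∎$$

### 4.3. Density matrices and correlations

We now show that the $NM$-dimensional integral in (7) can be handled efficiently. Cost is counted in operations on real numbers, including elementary functions and the drawing of random numbers. In this subsection, wave functions are extended antisymmetrically and normalized on $\mathbb R^N$.

We use the following result [29, 30]. Let $U$ be convex and $L$-Lipschitz on a convex body in $\mathbb R^n$ that has diameter $R$ and contains a given unit ball. Then the density proportional to $e^{-U}$ on this body can be sampled within total variation distance $\varepsilon$. Its integral can be computed with relative error $\varepsilon$ and failure probability $p$. The number of operations, evaluations of $U$ and membership tests is polynomial in $n$, $L$, $R$, $1/\varepsilon$ and $\ln(1/p)$.

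**Theorem 3.** *For every $g_F$ and every $\varepsilon\in(0,1)$, a classical randomized algorithm performs each of the following tasks at a cost bounded by a polynomial in $N$ and $1/\varepsilon$ that does not depend on $g_F$.*

*(a) It draws positions from a distribution within $\varepsilon$ of $\Omega^2$ in total variation.*

*(b) It computes $E_0$ to within $\varepsilon$.*

*(c) Given $a\in\mathbb R^N$ and a function $F$ with $|F|\le1$ that can be evaluated at polynomial cost, it computes to within $\varepsilon$*
$$I(F,a)=\int_{\mathbb R^N}F(x)\,\Omega(x)\,\Omega(x+a)\,dx .$$

*In (b) and (c) the success probability is at least $2/3$, and it can be amplified by repetition.*

Part (c) includes the fermionic signs. If $F$ and $a$ involve only the first particle, $I$ equals $\int F(x)\rho^{(1)}(x,x+a_1)\,dx$, where $\rho^{(1)}$ is the one-body density matrix. For $F=1$, $I$ is the Fourier transform of the joint momentum distribution of any number of particles. For $F=e^{iq\cdot x}$ it gives the Fourier transforms of all reduced Wigner functions.

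*Proof.* It suffices to reach accuracy $O(\varepsilon)$. By (12), we may replace $\Omega$ by any real normalized state with $\Delta E\le\varepsilon^2$, since up to a sign such a state is within $\sqrt2\,\varepsilon$ of $\Omega$. Section 5 deals with $|\kappa|>N^3/\varepsilon^2$. For all other couplings $b$ is polynomially bounded, and Theorem 2 supplies such a state $\psi=\psi_{T,M}$ with polynomially bounded $T$ and $M$.

(a) On $C$, the density $\psi^2$ is proportional to the $x$-marginal of $e^{-U}$, where
$$U(x,\xi,\xi')=-2w\cdot x+A_M(x,\xi)+A_M(x,\xi')+\tfrac12|\xi|^2+\tfrac12|\xi'|^2 . \tag{17}$$
This function is convex by Lemma 1, and one evaluation costs $O(NM)$ operations.

By (B5) below, $x$ has Gaussian tails beyond a polynomial radius. By (B1), the conditional density of $\xi$ or $\xi'$ is at most $\exp[T^3(|x|+b)^2]$ times the standard Gaussian. We may therefore restrict all variables to a ball of polynomial radius $R$, with an error smaller than any prescribed inverse polynomial. On this ball $U$ has a polynomial Lipschitz constant, because $\Pi$ is 1-Lipschitz. The quoted result gives a sample, and we permute its coordinates at random.

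(b) Almost everywhere, $\nabla\phi_M(x)$ is the conditional mean of $\nabla_xA_M$ given $x$. The variables $\xi$ and $\xi'$ are conditionally independent, so (3) becomes
$$E[\psi]=-\tfrac12|w|^2+\tfrac12\big\langle\nabla_xA_M(x,\xi)\cdot\nabla_xA_M(x,\xi')+|x|^2\big\rangle_{e^{-U}} .$$
The gradient follows from the chain rule, since the Jacobian of $\Pi$ is almost everywhere a block-averaging matrix. Its length is at most $\tau\sum_{k<M}|Y_k|+|Y_M|$. The averaged quantity thus grows polynomially, and polynomially many samples of (17) suffice.

(c) We use the ratio estimator of [31]. For the trial state, $I=\langle F\varrho\rangle_\psi$ with $\varrho(x)=\psi(x+a)/\psi(x)$, and $\langle\varrho^2\rangle_\psi\le1$.

Set $\varrho=0$ if $|x|$ or $|x+a|$ exceeds $R$. By the Cauchy–Schwarz inequality, this changes $I$ by at most $2\|\psi\,1_{|x|>R}\|\le\varepsilon$. Otherwise, the sign of $\varrho$ is found by sorting $x$ and $x+a$. Its modulus is a ratio of two log-concave integrals (7), which we truncate as in (a) and compute with relative error $\varepsilon$.

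Clip the result to $[-1/\varepsilon,1/\varepsilon]$. Clipping introduces a bias of at most $\varepsilon\langle\varrho^2\rangle_\psi\le\varepsilon$. The relative error contributes $O(\varepsilon)$, because $\langle|\varrho|\rangle_\psi\le1$. A sampling error $\varepsilon^2$ and a failure probability $\varepsilon^2$ per integral each contribute $O(\varepsilon)$. An average over $O(\varepsilon^{-4})$ samples completes the calculation. ∎

## 5. Weak $p$-wave interactions

The parameter $b$ diverges as $g_F\to0$, and the two sides of this point behave very differently. On both sides an elementary state is already accurate, which completes the proof of Theorem 3.

**Repulsive side.** For $g_F>0$, let $\bar x$ be the mean position and take
$$\psi_{\rm b}=e^{w\cdot x-N\bar x^2/2}.$$
This is McGuire's bound state [4] multiplied by the centre-of-mass Gaussian, as in [8]. The centre-of-mass part of (2) shows that $\Lambda\ge1/2$ for every state, while (3) gives
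$$\Lambda[\psi_{\rm b}]=\tfrac12+\tfrac12\Big\langle\sum_j(x_j-\bar x)^2\Big\rangle .$$
In this state the gaps $x_{j+1}-x_j$ are independent exponential variables with means $g_F/[2j(N-j)]$. These means sum to at most $g_F/2$, so $\langle(x_N-x_1)^2\rangle\le g_F^2/2$. Since $\sum_j(x_j-\bar x)^2\le N(x_N-x_1)^2/4$,
$$\Delta E[\psi_{\rm b}]\le\Lambda[\psi_{\rm b}]-\tfrac12\le\frac{Ng_F^2}{16}.$$
For $0<g_F<\varepsilon^2/N^3$ we therefore use $\psi_{\rm b}$. It can be sampled directly and its amplitude is explicit. The energy $E_0$ is within $\varepsilon^2$ of $(1-|w|^2)/2$.

**Attractive side.** Let $\kappa\ge1$. The free ground state
$$\psi_{\rm f}=e^{-|x|^2/2}\prod_{i<j}(x_j-x_i)$$
vanishes on $\partial C$, so its energy is $N^2/2$ for every $\kappa$. In particular, $\langle|x|^2\rangle_\Omega\le2E_0\le N^2$.

Put $y=x+r/(2\kappa)$ and $\Phi(x)=\psi_{\rm f}(y)$, which is positive on all of $C$. On the face $x_j=x_{j+1}$, the factor $y_{j+1}-y_j$ contributes $2\kappa$ to $(\partial_{j+1}-\partial_j)\ln\Phi$. The Gaussian and each remaining particle contribute negative amounts. Insert $|\nabla\Omega|^2\ge\nabla\Phi\cdot\nabla(\Omega^2/\Phi)$ in $E[\Omega]$ and integrate by parts. The total boundary term is then nonnegative, and we obtain
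$$E_0\ge\Big\langle\frac{N^2}2+\frac{|x|^2-|y|^2}2\Big\rangle_\Omega\ge\frac{N^2}2-\frac{N|r|}{2\kappa}-\frac{|r|^2}{8\kappa^2}\ge\frac{N^2}2-N^3|g_F| .$$
For $-\varepsilon^2/N^3\le g_F\le0$, all ground states thus lie within $\sqrt2\,\varepsilon$ of $\psi_{\rm f}$, and their energies lie within $\varepsilon^2$ of $N^2/2$. We may therefore run the algorithm at $g_F=-\varepsilon^2/N^3$.

## 6. Conclusions

The ansatz (7) keeps the main feature of the function proposed in [5], which is the exact treatment of the contact condition. In addition, it converges to the true ground state with the bound (16), and its energy and correlation functions can be computed in polynomial time. This holds for every $N$ and on both branches, so it also covers trapped contact bosons with either sign of $g_B$. The exponents in our bounds are large and have not been optimized. We have made no numerical tests and do not claim that the scheme is faster than existing methods for small systems.

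The method extends to other traps $V(x)=\sum_jv(x_j)$ with $v(0)=v'(0)=0$ and $1\le v''\le K$. One replaces $\frac12|y|^2$ by $V(y)$ in $A_M$ and in $\chi_0$. Then $\nabla V$ maps $C$ into itself, so $V$ is monotone in the sense of (P2), and (8) is unchanged. Moreover, $\sqrt{2V}$ is $\sqrt K$-Lipschitz and $|x|^2\le2V\le K|x|^2$, so the remaining estimates change only by constants. Theorems 1 and 2 carry over, with a gap of at least $1$ and with constants, including the upper limit on $\delta$, that depend on $K$. Theorem 3 carries over with a cost that is also polynomial in $1/|g_F|$. Nonconvex traps, such as double wells, are not covered.

## Appendix A. Proof of Lemma 2

*Lower bound.* By (P1), $Y_0\preceq x$. Suppose that $Y_k\preceq X_{k\tau}$. The reflection term in (9) can only increase the $S_j$, so $X_t\succeq Y_k+D_t$ throughout the next step. At the end of the step $X\in C$, and (P1) gives $X_{(k+1)\tau}\succeq Y_{k+1}$.

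*Upper bound.* Put $Z_t=Y_k+D_t+\eta r$. Every component of $D_t$ has modulus at most $\eta-\tau$, so all gaps of $Z_t$ are at least $2\tau$.

Let $d_j(t)=S_j(X_t)-S_j(Z_t)$, so that $d_0=d_N=0$. For $0<j<N$ we have
$$d_j(0)\le-(\eta-\tau)\,j(N-j)<0.$$
The function $d_j$ is right-continuous. It can jump only downwards, because $\Pi y\succeq y$, and it increases only through $L_j$.

Suppose there is a first time at which some $d_j$ with $0<j<N$ reaches zero. At that time $d_{j\pm1}\le0$. By (5), the $j$th gap of $X$ is then at least that of $Z$, and hence positive. So $L_j$ is constant near this time and $d_j$ cannot have increased to zero. This contradiction proves $X_t\preceq Z_t$.

*Norms.* We have $X_t\preceq Y_k+D_t+\eta r$ and $Y_k\preceq X_t-D_t+\eta r$, and both right-hand sides lie in $C$. By (P2),
$$\big||X_t|-|Y_k|\big|\le|D_t|+\eta|r|\le N^{3/2}\eta.\qquad∎$$

## Appendix B. Comparison of the energies

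We work under the assumptions of Theorem 2, and extend $\phi$ and $\phi_M$ symmetrically to $\mathbb R^N$. The assumptions imply $M\ge b^{10}T^{32}$, and hence $\tau b^2\le1$ and $M\ge3N$.

**Growth of the exponents.** From $|\Pi y|\le|y|$ we get
$$\mathbb E|Y_{k+1}|^2\le\big[(\mathbb E|Y_k|^2)^{1/2}+\tau|w|\big]^2+N\tau .$$
Since $|Y_0|\le|x|$, induction gives $(\mathbb E|Y_k|^2)^{1/2}\le|x|+k\tau|w|+\sqrt{Nk\tau}$. Jensen's inequality gives $\phi_M\le\mathbb EA_M$ for every $M$, and the resulting bound passes to the limit $\phi$:
$$0\le\phi_M,\ \phi\le B(x):=T^3(|x|+b)^2 . \tag{B1}$$

For a lower bound, take $x\in C\setminus\{0\}$ and $e=x/|x|$. By (P2), the reflection term in (9) has a nonnegative component along $e$. Therefore
$$\int_0^1|X_t|\,dt\ge|x|-b+\zeta,$$
where $\zeta=\int_0^1e\cdot W_t\,dt$ is a centred Gaussian of variance $1/3$. For $\lambda\ge0$ we have $A\ge\lambda\int_0^1|X_t|\,dt-\lambda^2/2$. Thus $\mathbb Ee^{-A}\le\exp[-\lambda(|x|-b)+2\lambda^2/3]$, and optimizing over $\lambda$ gives
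$$\phi\ge\tfrac38(|x|-b)_+^2 . \tag{B2}$$

**Difference of the exponents.** The quantities $\sqrt{2A}$ and $\sqrt{2A_M}$ are $L^2$ norms with respect to the same measure on $[0,T]$, of total mass $T+1$. By (11), they differ by at most $d=\sqrt{2T}\,N^{3/2}\eta$. Put $\theta=4TN^{3/2}/\sqrt M$. Then
$$d^2/\theta^2\le(\tau b^2+m^2)/4,\qquad3\theta\ln M\le12/b^4<1 .$$
The reflection principle and a sum over the $NM$ Brownian pieces give $\mathbb Ee^{m^2/4}\le2\sqrt2\,NM$. Hence $\ln\mathbb Ee^{d^2/\theta^2}\le3\ln M$.

From $A_M\le(1+\theta)A+(1+1/\theta)d^2/2$ it follows that
$$e^{-A}\le e^{-A_M/(1+\theta)}\,e^{d^2/(2\theta)} .$$
Apply Hölder's inequality with exponents $1+\theta$ and $(1+\theta)/\theta$, and repeat the argument with $A$ and $A_M$ exchanged. The result is
$$\phi_M\le(1+\theta)\phi+3\theta\ln M,\qquad\phi\le(1+\theta)\phi_M+3\theta\ln M. \tag{B3}$$
Together with (B1) and $B\ge8$, this shows that $h=\phi_M-\phi$ satisfies
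$$|h|\le\gamma B,\qquad\gamma=\frac{8bT\ln M}{\sqrt M}. \tag{B4}$$

**Interpolation.** For $0\le s\le1$, let $\phi^{(s)}=\phi+sh$. This function is convex. By (B1)–(B3),
$$\max\Big\{0,\ \tfrac3{16}(|x|-b)_+^2-1\Big\}\le\phi^{(s)}\le B .$$
Convexity, applied on a segment of length $|x|+b$ starting at $x$, gives
$$|\nabla\phi^{(s)}|\le G:=4T^3(|x|+b),\qquad G^2=16T^3B .$$

Let $\nu_s$ be the probability density on $\mathbb R^N$ proportional to $\exp\big(2\kappa\sum_{i<j}|x_i-x_j|-2\phi^{(s)}\big)$, and let $\langle\cdot\rangle_s$ be its average. Almost everywhere $|\nabla\nu_s|\le4G\nu_s$. Integration over $[-1,1]^N$ shows that its normalizing constant is at least $e^{-10T^3b^2}$. Consequently
$$\nu_s(x)\le\exp\big(cT^3b^2-|x|^2/4\big). \tag{B5}$$
Since $N\le b^2$, this implies $\langle e^{|x|^2/8}\rangle_s\le e^{cT^3b^2}$. Hence $\langle|x|^4\rangle_s\le cT^6b^4$ and $\langle B^2\rangle_s\le cT^{12}b^4$.

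By (3), the function $\Lambda_s=\langle Q_s\rangle_s$, with $Q_s=\frac12(|\nabla\phi^{(s)}|^2+|x|^2)\le G^2$, interpolates between $\Lambda[\chi_T]$ and $\Lambda[\psi_{T,M}]$. Its derivative is
$$\frac{d\Lambda_s}{ds}=\langle\nabla\phi^{(s)}\cdot\nabla h\rangle_s-2\,\mathrm{Cov}_s(Q_s,h).$$
By (B4) and the Cauchy–Schwarz inequality, the covariance is at most $16\gamma T^3\langle B^2\rangle_s$ in modulus.

For the first term we use that $\Delta\phi^{(s)}$ is a nonnegative measure, by convexity. We integrate by parts, apply (B4), and integrate by parts again. The decay (B5) justifies both steps:
$$\begin{aligned}
\big|\langle\nabla\phi^{(s)}\cdot\nabla h\rangle_s\big|
&=\Big|\int h\,\nu_s\,\Delta\phi^{(s)}+\int h\,\nabla\phi^{(s)}\cdot\nabla\nu_s\Big|\\
&\le-\gamma\int\nabla\phi^{(s)}\cdot\nabla(B\nu_s)+4\gamma\langle BG^2\rangle_s\ \le\ 9\gamma\langle BG^2\rangle_s .
\end{aligned}$$
The last step uses $|\nabla B|=G/2$ and $B\ge1$. Altogether,
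$$\Big|\frac{d\Lambda_s}{ds}\Big|\le176\,\gamma T^3\langle B^2\rangle_s\le c\,\gamma\,T^{15}b^4 .$$
Integrating over $s$ gives $|E[\psi_{T,M}]-E[\chi_T]|\le c\delta$. ∎
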